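\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Steady Leidenfrost drops]{Steady Leidenfrost drops: existence, maximal size, and film thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The levitation of a liquid drop on its own vapor is studied as a free boundary problem coupling heat conduction, Stokes flow, and capillarity. For small evaporation numbers $E$, steady axisymmetric drops with bounded curvature are shown to exist near the non-wetting sessile drop if its contact radius is below the first positive zero of the Bessel function $J_1$, and not to exist if it is above. The lubrication approximation is justified, and the distance between drop and plate is proved to be asymptotically a constant multiple of $(E|\log E|)^{1/3}$.
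\end{abstract}

\keywords{Leidenfrost effect, free boundary problem, Stokes equations, lubrication limit}
\subjclass[2020]{35R35, 76D07, 76D08, 76D45, 80A22}

\maketitle

\section{Introduction}

A drop of water deposited on a plate far hotter than the boiling point does not boil. It hovers on a thin layer of vapor, which insulates it and lets it survive for minutes. This effect, described by Leidenfrost in 1756, limits the efficiency of spray cooling and quenching, and it allows liquids to be transported almost without friction, see \cite{BCQ,Quere}. The vapor layer is far from uniform. It consists of a central pocket surrounded by a narrow annular neck through which the vapor escapes \cite{Burton}. Moreover, only drops of limited size levitate steadily. Under larger ones the pocket rises and pierces the liquid, a phenomenon known as the ``chimney'' instability.

We work with the usual quasi-steady description \cite{Pomeau,Sobac14,Sobac25}. The liquid is at rest and at its boiling temperature, its slow loss of volume is disregarded, and the vapor has constant material properties, negligible weight, and negligible Reynolds and P\'eclet numbers. Lengths are measured in units of the capillary length. We write $x=(x',z)\in\R^2\times\R$ and $r=|x'|$, the plate being $\Pi:=\{z=0\}$. A \emph{drop} is a bounded domain $D$, symmetric about the $z$-axis, with $\bar D\subset\{z>0\}$, whose boundary $\Sigma$ is diffeomorphic to a sphere. We denote by $\nu$ its outer normal and by $H$ the sum of its principal curvatures, positive for a ball. In the vapor region $\Omega:=\{z>0\}\setminus\bar D$, the normalized temperature deficit $\theta$ solves
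\begin{equation}\label{heat}
\Delta\theta=0\ \text{ in }\Omega\ ,\qquad \theta=1\ \text{ on }\Sigma\ ,\qquad \theta=0\ \text{ on $\Pi$ and at infinity}\ .
\end{equation}
The heat reaching the drop produces vapor, whose velocity $v$ (with $\nabla v\in L_2(\Omega)$) and pressure $p$ satisfy
\begin{equation}\label{stokes}
-\Delta v+\nabla p=0\ ,\quad \Div v=0\ \text{ in }\Omega\ ,\qquad v=-E\nabla\theta\ \text{ on }\Sigma\ ,\qquad v=0\ \text{ on }\Pi\ .
\end{equation}
The shape of the drop is determined by the balance of normal stresses and by its volume:
\begin{equation}\label{YL}
H+z+p-2\,\nu\cdot(\nabla v)\nu=0\ \text{ on }\Sigma\ ,\qquad |D|=V\ .
\end{equation}
The unknown constant in the hydrostatic pressure of the liquid has been absorbed in $p$. The evaporation number $E>0$ is proportional to the superheat of the plate and is of order $10^{-6}$ for water.

For $E=0$ nothing supports the drop, and it rests on the plate as the axisymmetric sessile drop $D_*$ with volume $V$ and contact angle $\pi$. There is exactly one such drop for each $V>0$ \cite[Chapter~3]{Finn}. It touches $\Pi$ along a disk of radius $a=a(V)$, and $H+z=c:=V/(\pi a^2)$ on the rest of its boundary. For small $E>0$ one expects a thin film $\{0<z<h(r)\}$ to form over this disk. It is customary to replace \eqref{heat}--\eqref{YL} there by the lubrication equation
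\begin{equation}\label{lub}
\big(r h^3(H+h)'\big)'=\frac{12\,E\,r}{h}\ ,
\end{equation}
which is then patched to a hydrostatic cap \cite{Pomeau,Sobac14}. By matched asymptotic expansions of this model, Sobac, Rednikov, Dorbolo, and Colinet \cite{Sobac14} found the scales $E^{1/6}$ for the pocket and $E^{1/3}$ for the neck, correcting an earlier prediction in \cite{Pomeau}. These scales hold up to logarithmic factors, see also \cite[Section~III.C]{BS}. For drops carried by a prescribed gas flux, the formal analysis is due to Duchemin, Lister, and Lange \cite{DLL} and to Snoeijer, Brunet, and Eggers \cite{SBE}. In \cite{SBE} the pocket is found to be a multiple of $\eta_a$, where
\begin{equation}\label{eta}
\eta_b(r):=\frac{J_0(r)-J_0(b)}{J_1(b)}\ ,\qquad 0<b<j\ ,
\end{equation}
and the first positive zero $j=3.8317\ldots$ of the Bessel function $J_1$ is identified as the largest possible radius of the neck. The neck is described by an equation going back to Jones and Wilson \cite{JW},
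\begin{equation}\label{JW}
Y^3\,Y'''=1\ \text{ in }\R\ ,\qquad Y'(-\infty)=-1\ ,\quad Y''(-\infty)=0\ ,\quad Y'(0)=0\ .
\end{equation}
This problem has a unique positive solution, and $\kappa:=Y''(+\infty)$ is finite and positive, see Lemma~\ref{LY}. Numerically, $\kappa\approx1.2$ and $Y(0)\approx1.3$. Simulations which include the motion of the liquid can be found in \cite{CCS,dW}.

All these results are formal or numerical, and we know of no proof that a Leidenfrost state exists. Steady capillary drops in a viscous fluid are classically obtained by perturbing a smooth state of rest, as in \cite{Bem}. That method does not apply here, because the vapor region degenerates as $E\to0$ and the pressure converges to a discontinuous function. In this paper we solve the full system \eqref{heat}--\eqref{YL}. The distance between two axisymmetric bodies is understood as the distance in $C^1([0,1];\R^2)$ of their meridians, parametrized with constant speed from the lower to the upper pole.

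\begin{thm}\label{A}
Let $V>0$ be such that $a<j$. There are $E_0>0$ and $M>0$ such that, for each $E\in(0,E_0)$, problem \eqref{heat}--\eqref{YL} has a solution $(D_E,\theta_E,v_E,p_E)$ which is $C^\infty$-smooth up to the boundary. The principal curvatures of $\partial D_E$ are bounded by $M$, and $D_E\to D_*$ as $E\to0$.
\end{thm}

The drops need not be small or nearly spherical: the value $a=j$ corresponds to a puddle with equatorial radius about $4.35$ \cite{SBE}. Theorem~\ref{A} is proved in Section~\ref{Sec2}. We solve the field equations for a given shape, insert their boundary traces in the equation for the shape, and apply Schauder's theorem. A scheme of this kind, with trace estimates uniform in the aspect ratio of the gap, was used in \cite{LW} for a membrane in an electric field. Here the load is of order one and the gap has two different scales, so the load itself cannot be treated as a perturbation. We show instead that the pressure obeys the lubrication law with a small \emph{relative} error at every point of the film, however uneven its thickness (Lemma~\ref{LL}). Only this error is frozen in the iteration, and the singular part of the problem is solved by shooting (Lemma~\ref{LO}).

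\medskip

Our second result shows that the threshold $j$ is sharp and describes all solutions of this type, in particular those of Theorem~\ref{A}. We set
\begin{equation}\label{delta}
\delta=\delta(E):=\Big(\frac{2c}{\kappa}\,E\,|\log E|\Big)^{1/6}\ .
\end{equation}

\begin{thm}\label{B}
Let $V>0$ and $E_n\to0$. Let $(D_n,\theta_n,v_n,p_n)$ be smooth solutions to \eqref{heat}--\eqref{YL} with $E=E_n$, with uniformly bounded principal curvatures, and such that $D_n\to D_*$. Let $z=h_n(r)$ describe the underside of $D_n$. Then there are radii $b_n\to a$ such that, for large $n$,
$$
b_n<j\ ,\qquad h_n'<0\ \text{ on }(0,b_n)\ ,\qquad h_n(b_n)=\dist(D_n,\Pi)\ .
$$
In particular, no such sequence exists if $a>j$. If $a<j$, then, with $\delta_n:=\delta(E_n)$,
\begin{gather}
\max_{[0,b_n]}\big|\delta_n^{-1}h_n-\eta_a\big|\longrightarrow0\ ,\qquad
\frac{c}{\kappa\delta_n^2}\,h_n\Big(b_n+\frac{\kappa\delta_n}{c}\,\cdot\Big)\longrightarrow Y\ \text{ in }C^1_{loc}(\R)\ ,\label{B1}\\
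\dist(D_n,\Pi)\sim Y(0)\Big(\frac{\kappa}{c}\Big)^{2/3}\big(2E_n|\log E_n|\big)^{1/3}\ ,\qquad
\int_{\partial D_n}v_n\cdot\nu\sim\frac{\pi a}{3}\,\frac{E_n|\log E_n|}{\delta_n}\ .\label{B2}
\end{gather}
\end{thm}

This confirms the formal predictions quoted above without assuming \eqref{lub}. The proof is given in Section~\ref{Sec3}. Its main point is that $H+h$ is increasing along the film for the full system, just as it is for \eqref{lub}. We leave open the borderline case $a=j$, uniqueness, and stability. States with a pocket of height of order one are not close to $D_*$ and are not covered by Theorem~\ref{B}.

\section{Existence for small evaporation numbers: Proof of Theorem~\ref{A}}\label{Sec2}

We begin with the field equations for a given shape. The assumption $a<j$ is not used until after Lemma~\ref{LO}. Let $\mu\in(0,1)$ be the absolute constant chosen in the proof of Lemma~\ref{LE} and put $\alpha:=\mu/16$. The underside of $D_*$ is a graph $z=h_*(r)$, with $h_*=0$ on $[0,a]$ and $h_*'>0$ beyond $a$. Fix $r_2>r_1>a$ such that $h_*'<\alpha$ on $[0,r_2]$. If $d_0>0$ is small, the underside of any drop within distance $d_0$ of $D_*$ is a graph $z=h(r)$ over $[0,r_2]$ with $|h'|\le\alpha$. Apart from the piece of this graph over $[0,r_1]$, the surface $\Sigma$ then stays at a fixed positive distance from $\Pi$.

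Let $\mathcal D(M)$ be the set of such drops which are of class $C^{1,1}$ with principal curvatures bounded by $M$. Unless stated otherwise, $C$ denotes positive constants depending only on $V$ and $M$. For $D\in\mathcal D(M)$ we introduce the film $\mathcal F:=\{r<r_1,\ 0<z<h(r)\}$ and the functions
$$
Q(r):=\int_0^r\frac{t\,\rd t}{h(t)}\ ,\qquad \sigma(r):=\int_0^r\frac{\rd t}{h(t)}\ ,\qquad F:=1+\frac Qr\ ,\qquad \tau:=\frac{EF}{h^2}\ .
$$
The last one is the expected size of the viscous stress. If $2\alpha r\le h(r)$, then $h\ge h(r)/2$ on $[0,r]$. Distinguishing this case from the opposite one, we find
\begin{equation}\label{el}
\frac{hQ}{r^2}\le\max\{1,2\alpha F\}\ ,\qquad\text{and}\qquad r\ge\frac h2\ \text{ wherever }\sigma\ge1\ .
\end{equation}

The solution to \eqref{heat} satisfies $0<\theta<1$ and, by comparison, $\theta\le Cz|x|^{-3}$ for large $|x|$. Put $\psi(r):=\partial_z\theta(r,0)\ge0$ and $\Theta(r):=\int_0^rt\psi(t)\,\rd t$. Odd reflection in $\Pi$ and interior estimates give
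\begin{equation}\label{psi}
h\psi+h^2|\psi'|\le C\ \text{ on }[0,r_1]\ ,\qquad \psi+r|\psi'|\le Cr^{-3}\ \text{ on }[r_1,\infty)\ .
\end{equation}
Since $\nabla\theta$ solves the Stokes equations with zero pressure, the substitution $w:=v+E\nabla\theta$ turns \eqref{stokes} into
\begin{equation}\label{w}
-\Delta w+\nabla p=0\ ,\quad\Div w=0\ \text{ in }\Omega\ ,\qquad w=0\ \text{ on }\Sigma\ ,\qquad w=E\psi e_z\ \text{ on }\Pi\ .
\end{equation}
On a smooth surface $\Sigma$ we have $\nu\cdot(\nabla w)\nu=\Div w=0$ and $\partial_\nu^2\theta=-H\partial_\nu\theta=H|\nabla\theta|$. The stress condition in \eqref{YL} thus reads $(1+2E|\nabla\theta|)H+z+p=0$, that is,
\begin{equation}\label{Phi}
H+z=\Phi\ \text{ on }\Sigma\ ,\qquad\text{where}\quad\Phi:=-p+\frac{2E|\nabla\theta|}{1+2E|\nabla\theta|}\,(z+p)\ .
\end{equation}

We shall use the local Schauder estimates for the Stokes system \cite{ADN,GM} in the following form. Suppose that, in a ball centered on the boundary, the boundary is a graph of class $C^{k+1/2}$ with $k\ge1$. Then the norms of a weak solution $w$ in $C^{k+1/2}$ and of its pressure in $C^{k-1/2}/\R$ on a smaller ball are controlled by $\|\nabla w\|_{L_2}$ and the $C^{k+1/2}$-norm of the boundary values on the larger ball. The analogous estimates hold in the interior and for harmonic functions. In particular, $\Phi$ is H\"older continuous for $D\in\mathcal D(M)$.

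The first lemma is an estimate of Saint-Venant type, in the spirit of \cite{LS}.

\begin{lem}\label{LE}
For $D\in\mathcal D(M)$, problem \eqref{w} has a unique weak solution $w$ with $\nabla w\in L_2(\Omega)$. It is axisymmetric without swirl and satisfies
\begin{align}
\|\nabla w\|_{L_2(\Omega)}^2&\le CE^2\max_{[0,r_1]}F^2h^{-3}\ ,\label{glob}\\
\int_{\mathcal F}e^{-\mu|\sigma(r)-\sigma(r_0)|}\,|\nabla w|^2\,\rd x&\le C\,\tau(r_0)^2\,h(r_0)^2\,\big(r_0+h(r_0)\big)\ ,\qquad r_0\in[0,r_1]\ .\label{loc}
\end{align}
\end{lem}

\begin{proof}
Extend $h|_{[0,r_1]}$ to a $C^{1,1}$-function $d$ such that $\{z<d(r)\}$ does not meet $D$, with $r/C\le d\le Cr$ and $|d'|+r|d''|\le C$ for $r\ge r_1$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Set
$$
\Psi(x'):=\frac{\Theta(r)}{r^2}\,x'\ ,\qquad W:=E\Big(-\Psi\,\partial_z\big[\chi(z/d)\big]\,,\ \Div'\big[\Psi\,\chi(z/d)\big]\Big)\ ,
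$$
where primes on vectors and operators refer to the horizontal variables. As $\Div'\Psi=\psi$, the field $W$ is solenoidal and has the boundary values in \eqref{w}. By \eqref{el} and \eqref{psi} we have $|\Psi|+h|\nabla'\Psi|\le CF$ for $r\le r_1$, and
\begin{equation}\label{W}
|\nabla W|\le C\tau\ \text{ in }\mathcal F\ ,\qquad\|\nabla W\|_{L_2(\Omega\setminus\mathcal F)}\le CEF(r_1)\ .
\end{equation}
Compactly supported solenoidal fields are dense among the solenoidal fields with zero trace and finite Dirichlet integral. Indeed, one cuts off using Hardy's inequality and corrects the divergence in a large half-annulus, see \cite[Chapter~III]{Galdi}. Existence and uniqueness therefore follow from the Riesz theorem, and uniqueness implies the symmetry. Moreover $\|\nabla w\|_{L_2}\le\|\nabla W\|_{L_2}$, which gives \eqref{glob}.

Let $U:=w-W$ and $B(x',z):=\int_0^zU'(x',t)\,\rd t$ in $\mathcal F$. Since $U$ is axisymmetric, solenoidal, and zero on the boundary, $B$ vanishes for $z=h$. Consider a positive weight $\zeta(x')$ on $\mathcal F$ which is constant near $r=r_1$, is extended by this constant to $\Omega\setminus\mathcal F$, and satisfies
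\begin{equation}\label{wt}
h|\nabla'\zeta|+h^2|\nabla'^2\zeta|\le C_0\,\mu\,\zeta
\end{equation}
with an absolute constant $C_0$. The field $\varphi:=\zeta U-(\nabla'\zeta\cdot B)e_z$ is solenoidal and vanishes on $\partial\Omega$. On each vertical segment of $\mathcal F$, Poincar\'e's inequality bounds the $L_2$-norms of $U/h$, $\nabla B/h$, and $B/h^2$ by absolute multiples of that of $\nabla U$. We can thus fix $\mu$ so small that
\begin{equation}\label{coer}
\|\nabla\varphi-\zeta\nabla U\|_{L_2(0,h)}\le\tfrac12\,\zeta\,\|\nabla U\|_{L_2(0,h)}\ .
\end{equation}
Now $\int_\Omega\nabla w:\nabla\varphi=0$ implies $\int_\Omega\zeta|\nabla U|^2\le9\int_\Omega\zeta|\nabla W|^2$.

We take $\zeta=e^{-\mu f(\sigma)}$, where $f$ is smooth, constant on $[0,1]$ and near $\sigma(r_1)$, and such that $f'$, $f''$, and $f-|\cdot-\sigma(r_0)|$ are bounded by absolute constants. Then \eqref{wt} holds by \eqref{el}. With $G:=\tau^2h^2(r+h)=E^2F^2h^{-2}(r+h)$, we obtain from \eqref{W} and $\rd r=h\,\rd\sigma$ that
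$$
\int_\Omega\zeta|\nabla w|^2\le C\int_0^{\sigma(r_1)}e^{-\mu|\sigma-\sigma(r_0)|}\,G\,\rd\sigma+Ce^{-\mu(\sigma(r_1)-\sigma(r_0))}\,G(r_1)\ .
$$
Since $\rd F/\rd\sigma=1-hQ/r^2$, the logarithmic derivatives with respect to $\sigma$ of $h$, $F+1/(2\alpha)$, and $r+h/\alpha$ are bounded by $\alpha$, $2\alpha$, and $2\alpha$, respectively. Hence $G\le CG(r_0)e^{8\alpha|\sigma-\sigma(r_0)|}$. As $8\alpha=\mu/2$, \eqref{loc} follows.
\end{proof}

Let $P(r):=p(r,0)$ be the pressure on the plate. It is a smooth function of $x'$, so that
$$
\Gamma:=-\frac{r\,h^3P'}{12\,E\,Q}
$$
is continuous on $[0,r_1]$. The lubrication approximation amounts to $\Gamma=1$.

\begin{lem}\label{LL}
There is a nondecreasing function $\omega:(0,\infty)\to[0,\infty]$, depending only on $V$ and $M$, with $\omega(0+)=0$, such that for $D\in\mathcal D(M)$, $E>0$, and $r\in(0,r_1]$,
$$
|h\psi-1|+\big|h\,|\nabla\theta(r,h)|-1\big|+|\Gamma-1|+\frac{|p(r,h)-P|}{\tau}\le\omega\Big(\max_{[0,r]}h\Big)\ ,
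$$
the left-hand side being evaluated at $r$.
\end{lem}

\begin{proof}
Consider a sequence of drops and radii $r_0$ with $\max_{[0,r_0]}h\to0$. It suffices to show that the left-hand side at $r_0$ tends to zero along a subsequence. Write $h_0,F_0,\tau_0$ for the values at $r_0$, let $x=(r_0,0,0)+h_0y$, and put
\begin{equation}\label{resc}
\hat\theta(y):=\theta(x)\ ,\qquad\hat w(y):=\frac{w(x)}{\tau_0h_0}\ ,\qquad\hat p(y):=\frac{p(x)-P(r_0)}{\tau_0}\ .
\end{equation}
Since $h>0$ has bounded second derivatives, $|h'(r_0)|^2\le Ch_0$. The rescaled films therefore converge locally in $C^{1,1}$ to the slab $\{0<y_3<1\}$. The only bounded harmonic function in the slab with boundary values $0$ and $1$ is $y_3$, so $\hat\theta\to y_3$ locally in $C^1$ up to the boundary. This settles the first two terms. It also shows that $h\psi\to1$ uniformly on $[0,r_0]$, whence $\Theta(r_0)\sim Q(r_0)$.

For $T\ge1$, the disk $\{|y'|<T\}$ covers at most a fraction $CTh_0/(r_0+h_0)$ of any circle around the axis. By symmetry and \eqref{loc},
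\begin{equation}\label{growth}
\limsup\int_{\{|y'|<T\}}|\nabla\hat w|^2\,\rd y\le CTe^{2\mu T}\ ,
\end{equation}
the integral being taken over the film. On the plate, $\hat w=F_0^{-1}\partial_3\hat\theta\,e_3$. By the Schauder estimates, a subsequence of $(\hat w,\hat p)$ converges to a Stokes flow $(w_\infty,p_\infty)$ in the slab. The convergence is local in $C^1\times C$ up to the upper boundary and smooth up to the lower one. Note also that $\int_0^hw'\,\rd z=E\Psi$. We may assume that $r_0/h_0\to\varrho_0\in[0,\infty]$.

If $\varrho_0=\infty$, then $F_0\to\infty$ and $\Psi/F_0\to e_1$ locally uniformly in $y'$. Thus $w_\infty$ has the same boundary values and the same horizontal flux as the Poiseuille flow
$$
w_\circ=6y_3(1-y_3)e_1\ ,\qquad p_\circ=-12y_1\ .
$$
If $\varrho_0<\infty$, then $h_0Q(r_0)/r_0^2\to1/2$ and $1/F_0\to\beta:=2/(2+\varrho_0)$. With $\varrho$ denoting the distance to the limiting axis, the same statement holds for the Stokes flow
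$$
w_\circ=\beta\big(3\varrho y_3(1-y_3)e_\varrho+(1-3y_3^2+2y_3^3)e_3\big)\ ,\qquad p_\circ=-\beta\big(3\varrho^2+6y_3(1-y_3)\big)\ .
$$
In both cases we apply \eqref{coer} in the slab to $U=w_\infty-w_\circ$ and $\zeta=\exp(-3\mu\sqrt{1+|y'|^2})$. This weight satisfies \eqref{wt} with $h=1$, provided $C_0$ was taken large enough. By \eqref{growth} and a truncation of $\zeta$, the field $\varphi$ is an admissible test function. We obtain $\int\zeta|\nabla U|^2=0$, so that $w_\infty=w_\circ$ and $p_\infty-p_\circ$ is constant.

Since $p_\circ$ takes the same values for $y_3=0$ and $y_3=1$, the fourth term tends to zero. Finally, $P'(r_0)\sim-12EF_0h_0^{-3}$ in the first case. In the second case, the $C^2$-convergence of $\hat p$ on the plate gives $P'(r_0)/r_0\sim-6Eh_0^{-4}$, even if $\varrho_0=0$. Either relation means that $\Gamma(r_0)\to1$.
\end{proof}

We now turn to the equation for the shape, starting with the neck.

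\begin{lem}\label{LY}
Problem \eqref{JW} has a unique positive solution $Y$. It satisfies $Y''>0$ and $\kappa=Y''(+\infty)<\infty$. Every positive solution to $Y^3Y'''=1$ near $-\infty$ with the same behavior at $-\infty$ is a translate of $Y$.
\end{lem}

\begin{proof}
Near $-\infty$ we regard $S:=(Y')^2$ as a function of $y=Y$. The equation and the conditions at $-\infty$ are then equivalent to
$$
S(y)=1-2\int_y^\infty(t-y)\,t^{-3}S(t)^{-1/2}\,\rd t\ .
$$
For large $y_0$, the right-hand side is a contraction on $\{S\in C([y_0,\infty)):|S-1|\le1/2\}$. This gives existence and uniqueness up to translation near $-\infty$. On the maximal interval of existence, $Y''$ is positive and increasing, so $Y'>-1$. If $Y$ tended to zero at a finite point $\xi_0$, we would have $Y'''\ge(\xi_0-\xi)^{-3}$ and thus $Y'\to+\infty$ there, which is absurd. Hence $Y$ is global, has exactly one critical point, and grows at least quadratically at $+\infty$. In particular, $Y^{-3}$ is integrable.
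\end{proof}

With $s:=h'/\sqrt{1+h'^2}$, the underside of a drop has principal curvatures $s'$ and $s/r$, so that $H=(rs)'/r$. Given $\e\in(0,1)$ and $\gamma,e\in C([0,j])$, we therefore consider the system
\begin{equation}\label{ode}
h'=\frac{s}{\sqrt{1-\min\{s^2,\e^2\}}}\ ,\qquad\frac{(rs)'}{r}+h=q+e\ ,\qquad q'=\frac{12E\gamma Q}{rh^3}\ ,\qquad Q'=\frac rh\ ,
\end{equation}
with $s(0)=Q(0)=0$ and prescribed $h(0)>0$ and $q(0)$. In integrated form it is a Volterra system with bounded kernels. It has a unique solution, which depends continuously on the data and exists as long as $h$ stays away from zero.

\begin{lem}\label{LO}
Let $b\in(0,j)$. Consider a sequence of data for \eqref{ode} and of numbers $A>0$ such that
\begin{gather*}
\e\to0\ ,\qquad\lambda:=EA^{-5}\to0\ ,\qquad\|\gamma-1\|_\infty\to0\ ,\qquad\|e\|_\infty/A\to0\ ,\\
h(0)/A\to\eta_b(0)\ ,\qquad q(0)/A\to-J_0(b)/J_1(b)\ .
\end{gather*}
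Put $L:=|\log\lambda|$ and $\ell:=12\lambda L$. Then $s$ eventually has a first positive zero $r_N$, we have $r_N\to b$, and the following holds.
\begin{itemize}
\item[(a)] On $(0,r_N)$, the function $s/A$ is negative and uniformly bounded, and $h/A-\eta_b\to0$ uniformly.
\item[(b)] $h(r_N+\ell\,\cdot)/(A\ell)\to Y$ in $C^1_{loc}(\R)$.
\item[(c)] If $\xi\to\infty$ and $\ell\xi\to0$, then the solution exists up to $r=r_N+\ell\xi$, with $s>0$ on $(r_N,r]$, and
$$
q(r)\sim\kappa A/\ell\ ,\qquad s(r)\sim\kappa A\xi\ ,\qquad h(r)\sim\kappa A\ell\xi^2/2\ ,\qquad Q(r)\sim bL/A\ .
$$
\end{itemize}
\end{lem}

\begin{proof}
In this proof $C$ depends only on $b$. Let $(\bar h,\bar s,\bar q,\bar e):=(h,s,q,e)/A$ and $\bar Q:=AQ$. Then
\begin{equation}\label{bar}
\bar h'=(1+o(1))\,\bar s\ ,\qquad\frac{(r\bar s)'}{r}+\bar h=\bar q+\bar e\ ,\qquad\bar q'=\frac{\ell\,\gamma\,\bar Q}{L\,r\,\bar h^3}\ ,\qquad\bar Q'=\frac r{\bar h}\ .
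\end{equation}
The function $\eta_b$ is positive on $[0,b)$ and solves $(r\eta_b')'/r+\eta_b=-J_0(b)/J_1(b)$. Since $\ell/L\to0$, Gronwall's lemma shows that $\bar h\to\eta_b$, $\bar s/r\to\eta_b'/r<0$, and $\bar q\to-J_0(b)/J_1(b)$ locally uniformly on $[0,b)$, while $\bar Q$ is locally bounded there. Note that $\eta_b(b)=0$, $\eta_b'(b)=-1$, and $|\log\ell|\sim L$.

Let $\rho>0$ be small and $K$ large. Let $I$ be the maximal interval with left endpoint $b-\rho$ on which $\bar h\ge K\ell$ and $|\bar h'+1|\le1/2$. Its length is at most $C\rho$. Using $\bar h$ as the variable of integration on $I$, we eventually obtain $\bar Q\le CL$, then $0\le\bar q'\le C\ell\bar h^{-3}$, and finally
\begin{equation}\label{desc}
|\bar q|\le C+\frac{C\ell}{\bar h^2}\ ,\qquad|\bar h'+1|\le C\Big(\rho+\frac{\ell}{\bar h}\Big)+o(1)\qquad\text{on }I\ .
\end{equation}
Fix $K$ with $C/K<1/4$. For small $\rho$, the constraint on $\bar h'$ is then not attained, and $I$ ends at the first point $r_K$ where $\bar h=K\ell$. By \eqref{desc},
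$$
\bar Q(r_K)=\bar Q(b-\rho)+\int_{K\ell}^{\bar h(b-\rho)}\Big(b+O\Big(\rho+\frac\ell t\Big)+o(1)\Big)\frac{\rd t}{t}=\big(b+O(\rho)+o(1)\big)L\ .
$$
As $r_K$ does not depend on $\rho$, we conclude that $r_K\to b$ and $\bar Q(r_K)\sim bL$.

In the variable $\xi=(r-r_K)/\ell$, system \eqref{bar} reads
\begin{align*}
\frac{\rd}{\rd\xi}\frac{\bar h}{\ell}&=(1+o(1))\,\bar s\ ,&\frac{\rd\bar s}{\rd\xi}&=\ell\bar q+\ell\Big(\bar e-\bar h-\frac{\bar s}r\Big)\ ,\\
\frac{\rd(\ell\bar q)}{\rd\xi}&=\frac{\gamma\bar Q}{rL}\Big(\frac{\ell}{\bar h}\Big)^3\ ,&\frac{\rd\bar Q}{\rd\xi}&=\frac{r\ell}{\bar h}\ .
\end{align*}
The values of $(\bar h/\ell,\bar s,\ell\bar q)$ at $\xi=0$ are bounded, the first being $K$. Along a subsequence, this triple therefore converges to $(\tilde Y,\tilde Y',\tilde Y'')$, locally uniformly on the interval of existence of a solution to $\tilde Y^3\tilde Y'''=1$. By \eqref{desc}, this solution exists for $\xi\le0$ and satisfies there $\tilde Y'\le-1/2$, $|\tilde Y'+1|\le C/\tilde Y$, and $|\tilde Y''|\le C/\tilde Y^2$. By Lemma~\ref{LY} it is the translate of $Y$ determined by $\tilde Y(0)=K$ and $\tilde Y'(0)<0$. Hence the whole sequence converges. Since $Y''>0$, we obtain the zero $r_N=r_K+O(\ell)$ together with (a) and (b).

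Now let $\xi=(r-r_N)/\ell$, and consider a range $\xi\ge1$ on which $r-r_N\to0$. There $\bar q$ is increasing and $\ell\bar q\ge1/C$. As long as $\bar s>0$, we have $\bar s\le C+2(r-r_N)\bar q$ and therefore $\bar h=o(\bar q)$. Thus $(r\bar s)'=(1+o(1))\,r\bar q$. It follows that $\bar s$ remains positive and that
$$
\bar s=(1+o(1))\Big(Y'(1)+\int_1^\xi\ell\bar q\,\rd\xi'\Big)\ge\frac\xi C\ ,\qquad\frac{\bar h}\ell\ge\frac{\xi^2}C\ .
$$
Consequently $\bar Q$ increases by at most $C$ in this range, and $\ell\bar q$ increases by at most $CT^{-5}$ beyond $\xi=T$. Since $\ell\bar q\to Y''(T)$ at $\xi=T$ and $T$ is arbitrary, (c) follows.
\end{proof}

The rest of the surface is constructed from the apex downwards. For $u>0$ and a continuous function $g$, let $(R,Z)(t)$ be the meridian, parametrized by arc length, which solves
\begin{equation}\label{cap}
R'=\cos\phi\ ,\quad Z'=-\sin\phi\ ,\quad\phi'+\frac{\sin\phi}R=H_c:=u-Z+g\ ,\qquad (R,Z,\phi)(0)=0\ .
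\end{equation}
The third equation is equivalent to $R\sin\phi=\int_0^tRR'H_c$, which is solved near $t=0$ by contraction. The curve thus depends continuously in $C^2$ on $(u,g)$. For $g=0$ and as long as $0<\phi\le\pi$, we have
$$
R^2H_c=2R\sin\phi+\int_0^tR^2\sin\phi\ .
$$
Hence $R>0$ and $\phi'\ge H_c/2\ge u/2$, and $\phi$ reaches $\pi$ at some $t\le2\pi/u$. Closing the surface by a disk and placing it on $\Pi$, we get a sessile drop $D(u)$. Let $a(u)$ be its contact radius, $c(u)$ the value of $H_c$ at the contact line, and $V(u)$ its volume. By the uniqueness result recalled in the introduction, the continuous function $V(\cdot)$ is injective, hence strictly monotone. Moreover $D_*=D(u_*)$ for some $u_*$.

From now on we assume $a<j$ and take $M:=100c$. We fix a box
$$
\mathcal B:=[a-\rho,a+\rho]\times[1/2,2]\times[u_-,u_+]\ ,\qquad 0<u_-<u_*<u_+\ ,
$$
choosing first $\rho$ and then $u_+-u_-$ so small that $a+\rho<\min\{j,r_1\}$ and that, for $(b,m,u)\in\mathcal B$,
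\begin{equation}\label{box}
|a(u)-a|<\rho\ ,\qquad c/2<c(u)<2c\ ,\qquad b/a(u)>1/2\ ,
\end{equation}
and the dilate of $D(u)$ by the factor $b/a(u)$ is within distance $d_0/2$ of $D_*$. For small $E$ we put
$$
\e:=|\log E|^{-1}\ ,\qquad\iota:=\e+\sqrt{\omega(\e)}\ ,\qquad T_0:=1+2\pi/u_-\ .
$$
Let $\mathcal C$ be the closed, bounded, and convex set of all
$$
\Xi=(b,m,u,\gamma,e,g)\in\mathcal B\times C([0,j])\times C([0,j])\times C([0,T_0])
$$
with $\|\gamma-1\|_\infty\le\iota$, $\|e\|_\infty\le\iota\delta$, and $\|g\|_\infty\le\iota$.

To $\Xi\in\mathcal C$ we associate a drop $D_\Xi$ as follows. We solve \eqref{ode} with
$$
A:=m\delta\ ,\qquad h(0)=A\eta_b(0)\ ,\qquad q(0)=-AJ_0(b)/J_1(b)\ ,
$$
up to the first radius $r_J$ at which $s=\e$. We solve \eqref{cap} up to the first $t_J$ at which $\phi=\pi-\arcsin\e$. We then dilate this cap by the factor $\Lambda:=r_J/R(t_J)$ and translate it vertically so that it joins the graph of $h$ at $r=r_J$. The tangent planes agree at the junction. The mismatch is measured by $X=(X_1,X_2,X_3)$, where
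$$
X_1:=r_J-R(t_J)\ ,\quad X_2:=(q+e-h)(r_J)-H_c(t_J)\ ,\quad X_3:=\pm\big(\Lambda^{-3}|D_\Xi|-V\big)\ ,
$$
the sign being such that $\pm V(\cdot)$ is increasing.

\begin{lem}\label{LD}
For small $E$, the drop $D_\Xi$ is well defined and belongs to $\mathcal D(M)$, and both $D_\Xi$ and $X$ depend continuously on $\Xi\in\mathcal C$. Furthermore,
\begin{equation}\label{size}
h\ge\frac{\delta^2}C\ \text{ and }\ F\le\frac{C|\log E|}\delta\ \text{ on }[0,r_1]\ ,\qquad\frac{\e^2}C\le h(r_J)=\max_{[0,r_J]}h\le\e\ .
\end{equation}
As $E\to0$, uniformly on $\mathcal C$, the distance between $D_\Xi$ and $(b/a(u))D(u)$ tends to zero and
\begin{equation}\label{X}
X-\big(b-a(u)\,,\ cm^6-c(u)\,,\ \pm(V(u)-V)\big)\longrightarrow0\ .
\end{equation}
\end{lem}

\begin{proof}
It suffices to argue along sequences $E\to0$ for which $(b,m,u)$ converges. Lemma~\ref{LO} applies, and \eqref{delta} gives $L\sim|\log E|/6$ and $\kappa A/\ell\to cm^6$. Since $\delta=o(\e)$, part (c) shows that $r_J$ exists, with $(r_J-r_N)/\ell\sim\e/(\kappa A)$. Therefore
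$$
r_J\to b\ ,\qquad q(r_J)\to cm^6\ ,\qquad h(r_J)\sim\frac{\e^2}{2cm^6}\ ,\qquad Q(r_J)\le\frac{C|\log E|}\delta\ .
$$
By part (a), $|s|\le\e$ on $[0,r_J]$, so the truncation in \eqref{ode} is inactive and $H+h=q+e$ there. As $q$ is increasing, $|H|\le64c+o(1)$ on $[0,r_J]$. It follows that $|s/r|\le32c+o(1)$ and $|s'|\le96c+o(1)$. The undilated cap converges in $C^2$ to that of $D(u)$, whose principal curvatures lie in $[0,2c]$. This proves the convergence of $D_\Xi$ and \eqref{X}. In particular, the surface is embedded and $D_\Xi\in\mathcal D(M)$.

The cap lies above the junction, so parts (a) and (b) and the bound on $Q(r_J)$ yield \eqref{size}. Finally, $s'(r_J)>0$ and $\phi'(t_J)>0$ for small $E$. Hence $r_J$ and $t_J$ depend continuously on $\Xi$, and so do $D_\Xi$ and $X$.
\end{proof}

Next we solve \eqref{heat} and \eqref{w} outside $D_\Xi$, normalizing the pressure by $P(0)=-q(0)$. Let $x(t)$ be the point of the attached cap with parameter $t$. With $\Phi$ from \eqref{Phi}, we define
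$$
\tilde\gamma(r):=\Gamma(r)\ ,\qquad\tilde e(r):=\Phi(r,h(r))+P(r)\ ,\qquad\tilde g(t):=\Phi(x(t))-\Phi(x(0))
$$
for $r\le r_J$ and $t\le t_J$, and we extend these functions continuously by constants.

\begin{lem}\label{LS}
For small $E$, the map $\Xi\mapsto(\tilde\gamma,\tilde e,\tilde g)$ is continuous on $\mathcal C$ with relatively compact range, and
$$
\|\tilde\gamma-1\|_\infty\le\iota\ ,\qquad\|\tilde e\|_\infty\le\iota\delta\ ,\qquad\|\tilde g\|_\infty\le\iota\ .
$$
\end{lem}

\begin{proof}
Lemma~\ref{LL} and \eqref{size} give $|\Gamma-1|\le\omega(\e)\le\iota$ on $[0,r_J]$. Since $P'=-(\Gamma/\gamma)q'$ and $q$ is increasing and bounded, $|P|\le C$ on this interval. By \eqref{size} and \eqref{delta} we have $\tau\le C\delta$. Using Lemma~\ref{LL} again, we find
$$
|p(r,h)-P|\le C\omega(\e)\delta\ ,\qquad E|\nabla\theta(r,h)|\le CE\delta^{-2}\le C\delta^4\ ,\qquad r\le r_J\ .
$$
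Hence $|\tilde e|\le C\omega(\e)\delta+C\delta^4\le\iota\delta$ for small $E$.

By \eqref{glob} and \eqref{size}, $\|\nabla w\|_{L_2(\Omega)}\le C\delta^2$. Balls of radius $\e^2/C$ centered on the cap do not meet $\Pi$, and $w=0$ on $\Sigma$. In the concentric balls of half this radius, the rescaled Schauder estimates bound the oscillation of $p$ by $C\e^{-3}\delta^2$, and they bound $|\nabla\theta|$ by $C\e^{-2}$. A chain of $C\e^{-2}$ such balls covers the meridian of the cap. Since $p$ is bounded at the junction, we obtain $|\tilde g|\le C\e^{-5}\delta^2+CE\e^{-2}\le\iota$ for small $E$.

Now fix $E$. The drops $D_\Xi$ are uniformly of class $C^{1,1}$ and stay away from $\Pi$. On bounded subsets of $\bar\Omega$, the functions $\theta$ and $w$ are therefore bounded in $C^{3/2}$ and $p$ is bounded in $C^{1/2}$, uniformly in $\Xi$. Near $\Pi$, the same is true for all their derivatives. Thus $(\tilde\gamma,\tilde e,\tilde g)$ is bounded in $C^{1/2}$, which gives compactness. If $\Xi_k\to\Xi$, then by these bounds and \eqref{glob} every limit point of the corresponding fields solves \eqref{heat} and \eqref{w} outside $D_\Xi$, with finite Dirichlet integral and the prescribed value of $P(0)$. Continuity follows from uniqueness.
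\end{proof}

\begin{prop}\label{P}
For small $E$ there is $\Xi\in\mathcal C$ such that $X=0$ and $D_\Xi$ has volume $V$ and satisfies \eqref{Phi}.
\end{prop}

\begin{proof}
Let $\pi_{\mathcal B}$ be the nearest point projection of $\R^3$ onto $\mathcal B$. By Lemmas~\ref{LD} and~\ref{LS}, the map
$$
\Xi\longmapsto\big(\pi_{\mathcal B}\big((b,m,u)-X\big),\tilde\gamma,\tilde e,\tilde g\big)
$$
is continuous and compact from $\mathcal C$ into itself. Schauder's theorem provides a fixed point $\Xi$. By \eqref{box} and \eqref{X}, the component $X_i$ is negative where the $i$-th coordinate of $\mathcal B$ is minimal and positive where it is maximal. Hence $(b,m,u)$ lies in the interior of $\mathcal B$, and $X=0$. In particular, $\Lambda=1$ and $|D_\Xi|=V$.

On $[0,r_J]$, the identities $\gamma=\Gamma$ and $q(0)=-P(0)$ imply $q=-P$. Then $e=\tilde e$ gives $H+h=q+e=\Phi$. On the cap, \eqref{cap} and $g=\tilde g$ show that $H+z-\Phi$ is constant. Since $X_2=0$, the function $H$ is continuous across the junction, so this constant vanishes.
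\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $D_E$ be the drop given by Proposition~\ref{P}. Its boundary is of class $C^{1,1}$ and has mean curvature $\Phi-z\in C^{1/2}$, so it is of class $C^{2+1/2}$. Then $\nabla\theta$ and $p$ are of class $C^{1+1/2}$ up to the boundary, and so is $\Phi$. By iteration, the surface and the fields are smooth, and $v:=w-E\nabla\theta$ completes a solution to \eqref{heat}--\eqref{YL}. Finally, $X=0$ and \eqref{X} force $(b,m,u)\to(a,1,u_*)$ as $E\to0$, whence $D_E\to D_*$ by Lemma~\ref{LD}.
\end{proof}

\section{The weak evaporation limit: Proof of Theorem~\ref{B}}\label{Sec3}

Let $(D_n,\theta_n,v_n,p_n)$ be as in Theorem~\ref{B}, with no restriction on $a$. For large $n$ the drops belong to $\mathcal D(M)$ for some $M$. We mostly omit the index $n$, and $C$ denotes constants independent of $n$. On $[0,r_1]$ we set
\begin{equation}\label{q}
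k:=\frac1{\sqrt{1+h'^2}}\ ,\qquad s:=kh'\ ,\qquad q:=\frac{(rs)'}r+h\ ,\qquad\gamma:=\frac{rh^3q'}{12EQ}\ .
\end{equation}
For solutions, Lemma~\ref{LL} can be improved to the following pointwise form of \eqref{lub}.

\begin{lem}\label{L31}
If $\rho_n\to a$, then $\gamma_n\to1$ uniformly on $(0,\rho_n]$.
\end{lem}

\begin{proof}
Take any sequence of points $r_0\in(0,\rho_n]$ and rescale as in \eqref{resc}. By \eqref{Phi} and the bound on $H$, we have $|p|\le C+CE/h_0\le C+Ch_0\tau_0$ on the upper boundary of the film, locally in $y'$. On the other hand, $\hat p$ converges there to a nonconstant function. Therefore $\tau_0\le C+Ch_0\tau_0$. It follows that $\tau_0$ and $P(r_0)$ are bounded and that $E/h_0\to0$.

The rescaled surface has mean curvature $h_0H$, where
$$
H=-\frac{h_0y_3+P(r_0)+\tau_0\hat p}{1+2(E/h_0)|\nabla\hat\theta|}\ ,
$$
and $|\nabla\hat\theta|$ is a normal derivative of $\hat\theta$. We apply the Schauder estimates alternately to this equation and to $\hat\theta,\hat w,\hat p$. They show that the surface, the fields, and $H$ are locally bounded in every H\"older space with respect to $y$. Consequently, by \eqref{Phi},
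$$
\frac{q+P(r_0)}{\tau_0}=-\hat p-\frac{2h_0}{F_0}\,|\nabla\hat\theta|\,H\longrightarrow-p_\infty(\cdot,1)=-p_\infty(\cdot,0)\qquad\text{in }C^2_{loc}(\R^2)\ .
$$
Now $\gamma(r_0)\to1$ follows exactly as $\Gamma(r_0)\to1$ did in Lemma~\ref{LL}.
\end{proof}

By Lemma~\ref{L31} and a diagonal argument, there is $r_3\in(a,r_1)$ such that $q_n$ is increasing on $[0,r_3]$ for large $n$. Since $h_n\to h_*$ in $C^1$, the functions $q_n$ converge in the sense of distributions to $c\,\mathbf 1_{(a,r_1)}$. By monotonicity,
\begin{equation}\label{jump}
q_n\to0\ \text{ locally uniformly in }(0,a)\ ,\qquad q_n\to c\ \text{ locally uniformly in }(a,r_3)\ .
\end{equation}
We may thus choose $\rho_n>a$ converging to $a$ so slowly that
\begin{equation}\label{slow}
q_n(\rho_n)\to c\ ,\qquad h_n(\rho_n)\ge\delta_n\ ,\qquad h_n'>0\ \text{ on }[\rho_n,r_1]\ .
\end{equation}
Any larger sequence converging to $a$ has the same properties. Let $b_n\in[0,\rho_n)$ be the largest number such that $h_n'<0$ on $(0,b_n)$.

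\begin{lem}\label{L32}
We have $b_n\to a$. For large $n$, $h_n(b_n)=\dist(D_n,\Pi)$ and $b_n<j$.
\end{lem}

\begin{proof}
For $0\le t\le r\le\rho_n$, let $G_n(r,t)$ solve
$$
\frac1r\,\partial_r\big(rk\,\partial_rG_n\big)+G_n=1\ ,\qquad G_n=\partial_rG_n=0\ \text{ for }r=t\ .
$$
For small $r-t$, integration gives $(r-t)/4\le\partial_rG_n\le2(r-t)$. Since $k\to1$ uniformly on $[0,\rho_n]$, the functions $G_n$ converge uniformly to the solution $G$ for $k=1$. The quantity $(1-G)^2+(\partial_rG)^2$ equals $1$ at $r=t$ and is strictly decreasing in $r$, so $G>0$ for $r>t$. Altogether,
$$
(r-t)^2/C\le G_n(r,t)\le C(r-t)^2\ ,\qquad0\le t\le r\le\rho_n\ .
$$
By the definition of $b_n$, we have $h'(b_n)=0$ and $H(b_n)\ge0$, also if $b_n=0$. From \eqref{q} we get
$$
h(r)=h(b_n)+H(b_n)\,G_n(r,b_n)+\int_{b_n}^rG_n(r,t)\,q'(t)\,\rd t\ ,\qquad r\in[b_n,\rho_n]\ .
$$
All terms are nonnegative. Together with \eqref{slow}, this shows that $h(b_n)=\dist(D_n,\Pi)$. It also gives
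\begin{equation}\label{quasi}
h(t)\le Ch(r)\ ,\qquad b_n\le t\le r\le\rho_n\ .
\end{equation}

Suppose that $b_n\le a-3d$ for some $d>0$ along a subsequence. Let $t\in[a-2d,a-d]$ and $r\in[a-d,\rho_n]$. By \eqref{quasi}, $Q(t)\ge1/(Ch(t))$ and $Q(r)-Q(t)\le C/h(t)$, so $Q(r)\le CQ(t)$. Lemma~\ref{L31} and \eqref{quasi} then yield $q'(r)\le Cq'(t)$. Hence
$$
q(\rho_n)-q(a-d)\le C\big(q(a-d)-q(a-2d)\big)\ ,
$$
which contradicts \eqref{jump} and \eqref{slow}. Thus $b_n\to a$.

On $(0,b_n)$ we have $h'\le s<0$, and $s$ vanishes at both endpoints. Differentiating the definition of $q$, we find
$$
\Big(\frac{(rs)'}r\Big)'+s\ge q'>0\qquad\text{on }(0,b_n)\ .
$$
We multiply by the positive function $rJ_1(jr/b_n)$ and integrate by parts twice to obtain
$$
\Big(1-\frac{j^2}{b_n^2}\Big)\int_0^{b_n}s(r)\,J_1\Big(\frac{jr}{b_n}\Big)\,r\,\rd r>0\ .
$$
The integral is negative, so $b_n<j$.
\end{proof}

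It remains to check that, for $a<j$, the values on the axis are of the form required in Lemma~\ref{LO}.

\begin{lem}\label{L33}
Let $a<j$ and $A:=h(0)/\eta_a(0)$. Then $\lambda:=EA^{-5}\to0$ and $q(0)/A\to-J_0(a)/J_1(a)$.
\end{lem}

\begin{proof}
Note that $A\to0$. With the notation of \eqref{bar}, $\bar h$ is decreasing on $[0,b_n]$ with values in $(0,\eta_a(0)]$. Thus $\bar s$ is bounded in $L_1(0,b_n)$, and $\bar q=(r\bar s)'/r+\bar h$ is bounded in the sense of distributions on $(0,a)$. Being increasing, $\bar q$ is locally bounded in $(0,a)$. Furthermore, the function
$$
\frac{\bar q'(r)}{\gamma(r)\,r}=\frac{12\lambda}{\bar h(r)^3}\int_0^1\frac{t\,\rd t}{\bar h(rt)}
$$
is increasing on $(0,b_n)$. On $(0,a/4]$ it is therefore at most $C(\bar q(a/2)-\bar q(a/4))\le C$. Hence $\lambda$ and $\bar q(0)$ are bounded. It follows that $(r\bar s)'\ge-Cr$, so that $-C\le\bar h'\le0$ on $[0,b_n]$.

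If $\bar h(b_n)$ stayed away from zero along a subsequence, then so would $\bar h$ on $[0,\rho_n]$, and $\bar q$ would be bounded there. This is incompatible with $q(\rho_n)\to c$. Therefore
\begin{equation}\label{lin}
\bar h(r)\le o(1)+C(b_n-r)\ ,\qquad r\in[0,b_n]\ .
\end{equation}
If $\lambda$ stayed away from zero along a subsequence, \eqref{lin} would give $\bar q'\ge(o(1)+b_n-r)^{-3}/C$ on $[a/2,b_n]$. Two integrations would lead to $\bar s(b_n)\to\infty$, whereas $\bar s(b_n)=0$. Hence $\lambda\to0$.

Along a subsequence, $\bar h$ converges in $C^1_{loc}([0,a))$ to a function $\eta\ge0$ with $\eta(0)=\eta_a(0)$, and $\eta(a-)=0$ by \eqref{lin}. Let $b\in(0,a]$ be its first zero. Since $\lambda\to0$, the functions $\bar q$ converge to a constant, locally uniformly on $[0,b)$. So $\eta$ is a positive multiple of $\eta_b$ on $[0,b)$, and $\eta'(b-)<0$ because $b<j$. As $\eta$ is nonnegative and of class $C^1$ on $[0,a)$, this forces $b=a$. Thus $\eta=\eta_a$, and the constant is $-J_0(a)/J_1(a)$.
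\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion is Lemma~\ref{L32}. Let $a<j$, take $A$ and $\lambda$ from Lemma~\ref{L33}, and put $L=|\log\lambda|$ and $\ell=12\lambda L$. Enlarging $\rho_n$ if necessary, we may assume that $(\rho_n-b_n)/\ell\to\infty$. On $[0,\rho_n]$, the functions $(h,s,q,Q)$ solve \eqref{ode} with $e=0$ and $\e=\max_{[0,\rho_n]}|s|\to0$. We extend $\gamma$ by a constant beyond $\rho_n$. By Lemmas~\ref{L31} and~\ref{L33}, Lemma~\ref{LO} applies with $b=a$ and $r_N=b_n$. Part (c) at $r=\rho_n$ and \eqref{slow} give
$$
\kappa A\sim c\,\ell=12\,c\,\lambda L\ .
$$
Since $E=\lambda A^5$, taking logarithms shows that $|\log E|\sim6L$. Therefore $\kappa A^6\sim12cEL\sim2cE|\log E|$, that is,
$$
A\sim\delta\ ,\qquad\ell\sim\kappa\delta/c\ .
$$
Parts (a) and (b) of Lemma~\ref{LO} now give \eqref{B1} and the first relation in \eqref{B2}.

Finally, $\theta$ is harmonic and $\nabla\theta=O(|x|^{-3})$ at infinity, so
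$$
\int_\Sigma v\cdot\nu=E\int_\Sigma|\nabla\theta|=2\pi E\,\Theta(\infty)\ .
$$
By Lemma~\ref{LL} and Lemma~\ref{LO}~(c), $\Theta(\rho_n)\sim Q(\rho_n)\sim a|\log E|/(6\delta)$. By \eqref{psi} and \eqref{slow}, $0\le\Theta(\infty)-\Theta(\rho_n)\le C/\delta$. This proves the second relation in \eqref{B2}.
\end{proof}

\end{document}
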